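\documentclass[a4paper,11pt]{article}
\usepackage[matrix,arrow]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\w}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spn}{\operatorname{span}}
\newcounter{prg}
\newcommand{\prg}[1]{\par\bigskip\refstepcounter{prg}%
\noindent{\bf\theprg.\ #1}}

\newtheorem{teo}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Circuits of symmetric generators in toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We give a short proof, by elementary convexity, of Casagrande's
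structure theorem for smooth toric Fano varieties whose polytope has
pairs of opposite vertices.}

\bigskip

\noindent{\bf Introduction.}
Central symmetry is one of the few hypotheses under which smooth toric
Fano varieties are understood in all dimensions. Voskresenski\u{\i} and
Klyachko \cite{VK} classified those with a centrally symmetric polytope,
and Ewald \cite{ewald} those whose polytope has two opposite facets.
Nill \cite{nill2} extended the latter result to simplicial reflexive
polytopes. Casagrande \cite{cas} showed that opposite \emph{vertices}
already impose a strong structure, even when they do not span the whole
space. This note is devoted to her theorem.

Throughout, Fano varieties are smooth, and a point counts as a Fano
variety. We fix an $n$-dimensional toric Fano variety $X$, with lattice
$N$ and fan in $N_\Q=N\otimes\Q$.

\begin{defi}
The \emph{generators} of a toric variety are the primitive lattice
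vectors on the rays of its fan. We write $G$ for the set of generators
of $X$, and call $x\in G$ \emph{symmetric} if $-x\in G$.
\end{defi}

Let $\mathcal{B}_X$ be the set of smooth complete toric varieties having
$G$ as set of generators. These are equivariantly isomorphic to $X$ in
codimension 1.

\begin{thm}[Casagrande; theorem \ref{main} and proposition \ref{large}]
Let $H\subseteq N_\Q$ be the span of the symmetric generators of $X$,
and let $r$ be the number of pairs $\{x,-x\}$ in $G$.
\begin{itemize}
\item When $r>\dim H$, the variety $X$ is a toric bundle whose fiber is
a product of Del Pezzo varieties and whose base is a toric Fano variety
of smaller dimension.
\item When $\#(G\cap H)>2\dim H$, some $X'\in\mathcal{B}_X$ is a toric
bundle whose fiber is a product of Del Pezzo and pseudo Del Pezzo
varieties and whose base is a toric Fano variety of smaller dimension.
\item When $H$ is a hyperplane, some $X'\in\mathcal{B}_X$ is a toric
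bundle over $\pr^1$ whose fiber is a product of projective lines, Del
Pezzo varieties and pseudo Del Pezzo varieties.
\item When $H=N_\Q$, the variety $X$ is such a product.
\end{itemize}
\end{thm}

The proof in \cite{cas} is the only one of the whole statement that we
know. It depends on toric Mori theory \cite{reid} and on earlier results
about extremal primitive relations. With these it constructs, in seven
steps, explicit families of cones for one Del Pezzo or pseudo Del Pezzo
factor, and it then separates different factors by a case analysis.

Our proof rests on one observation (lemma \ref{circuits}): \emph{among
the symmetric generators and the vertices of any one face, taken up to
sign, the minimal linear dependences have pairwise disjoint supports.}
This is immediate in the basis given by a facet, and the conclusion does
not refer to a basis. Applied to different faces, it shows that the base
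is smooth and Fano, that the factors are independent, and that $X$ is a
bundle. All factors are treated together. We use no Mori theory, no
primitive relations, and no description of the cones of the factors.

Several ingredients are known. Lemma \ref{exchange} is Nill's
\cite[lemma 5.5]{nill1}, in the form given in \cite{AN}; see also
\cite{debarre}. The closest argument to ours is in
\cite[section 3]{nill2}, where the same exchange is applied to two
opposite facets to obtain coordinates $\pm1$ and disjoint supports, and
hence Ewald's theorem. Neighboring facets are also used systematically
in {\O}bro's thesis \cite{obro}, whose treatment of central symmetry we
have not been able to compare with ours. Higashitani
\cite[corollary 2.3 and theorem 3.3]{hig} describes Ewald's polytopes by
graphs with edge-disjoint odd cycles, as a consequence of the
classification. Finally, lemma \ref{circuits}(b) is contained in
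\cite[lemma 6]{cas}, and the parity count in proposition \ref{large} is
adapted from \cite{cas}. We prove everything we use, except for textbook
facts on polytopes and fans.

Section 1 contains two lemmas on facets, and section 2 the construction
of toric bundles. In section 3 we state the theorem in its precise form
and prove it.

\prg{Facets and linear forms.}
General references for this section are \cite{fulton,ewald2}. Toric Fano
varieties correspond to lattice polytopes with $0$ in the interior, such
that the vertices of each facet form a basis of the lattice. The fan
consists of the cones over the faces, and the generators are the
vertices. Thus a toric Fano variety is determined by its generators.

Let $P=\conv G$. We identify a proper face of $P$ with its set of
vertices, so a \emph{face} is any subset of a facet. For a facet $F$,
let $\{f^*\}_{f\in F}$ be the dual basis and set $u_F=\sum_{f\in F}f^*$.
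This form is integral and cuts out $F$, so
\begin{equation}\label{level}
u_F=1\ \text{ on } F,\qquad u_F\leq 0\ \text{ on } G\sm F.
\end{equation}
In particular, \emph{if $x$ is symmetric and neither $x$ nor $-x$ is in
$F$, then $u_F(x)=0$.}

We need three standard facts.
\begin{itemize}
\item For $f\in F$, exactly one facet other than $F$ contains
$F\sm\{f\}$.
\item If $T$ is a face, the cones over the facets containing $T$ project
to the maximal cones of a complete fan in $N_\Q/\spn T$.
\item A linear form $u$ with $u\leq1$ on $G$ is a convex combination of
the forms $u_F$, which are the vertices of the polar polytope. Every
facet occurring with positive weight contains the set
\[ T_u=\{x\in G\,|\,u(x)=1\}, \]
which is therefore a face.
\end{itemize}

\begin{lemma}[\cite{nill1}, lemma 5.5]\label{exchange}
Let $F$ be a facet and $f\in F$. If $x\in G$ satisfies $u_F(x)=0$ and
$f^*(x)<0$, then $(F\sm\{f\})\cup\{x\}$ is a facet and $f^*(x)=-1$.
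For given $F$ and $f$ there is at most one such $x$.
\end{lemma}
\begin{proof}
Let $F'$ be the other facet containing $F\sm\{f\}$. The form
$u_{F'}-u_F$ vanishes on $F\sm\{f\}$ and is negative at $f$, so it is a
negative multiple of $f^*$. Hence $u_{F'}(x)>0$, and $x$ is the unique
element of $F'\sm F$. Since $F'$ is a basis of $N$, we get $f^*(x)=-1$.
\end{proof}

\begin{lemma}[see \cite{bat} or \cite{nill1}, proposition 4.1]
\label{sum}
If $v,w\in G$ and $\{v,w\}$ is not a face, then $v+w\in G\cup\{0\}$.
\end{lemma}
\begin{proof}
Take a facet $F$ whose cone contains $v+w$. The coordinates of $v+w$ in
the basis $F$ are non-negative integers with sum $u_F(v)+u_F(w)\leq1$.
\end{proof}

\prg{Toric bundles.}
All our bundles come from the usual twisted product of fans
(\cite[section 2.4]{fulton}, \cite[chapter VI, section 6]{ewald2}).

\begin{teo}\label{bundle}
Let $L\subseteq N_\Q$ be a subspace and $\pi\colon N_\Q\to N_\Q/L$ the
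projection. Let $Y$ and $B$ be smooth complete toric varieties with
lattices $N\cap L$ and $\pi(N)$. Choose a lift in $N$ of each generator
of $B$, and for a cone $\tau$ of $B$ let $\widehat\tau$ be the cone
spanned by the lifts of its generators.

Then the cones $\sigma+\widehat\tau$, with $\sigma$ a cone of $Y$ and
$\tau$ a cone of $B$, form the fan of a smooth complete toric variety
$M$, and $\pi$ makes $M$ a toric bundle over $B$ with fiber $Y$.
\end{teo}

The generators of $M$ are those of $Y$ together with the chosen lifts.
If $Y$ is Fano and $B$ is projective, then $M$ is projective, because
$-K_M$ is ample on every fiber.

\prg{Circuits and Del Pezzo factors.}
Let $e_1,\dotsc,e_m$ be a basis of a lattice of even rank $m>0$, and set
$e_0=-(e_1+\cdots+e_m)$.

\begin{defi}[\cite{VK,ewald}]
The \emph{Del Pezzo variety} $V^m$ is the toric Fano variety with
generators $\pm e_0,\pm e_1,\dotsc,\pm e_m$. The \emph{pseudo Del Pezzo
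variety} $\w V^m$ is the one with generators
$e_0,\pm e_1,\dotsc,\pm e_m$.
\end{defi}

\begin{teo}[\cite{cas}, theorem 5]\label{main}
The span $H$ of the symmetric generators of $X$ splits as
\[ H=H_1\oplus\cdots\oplus H_a\oplus
\w H_1\oplus\cdots\oplus\w H_b\oplus K, \]
where $a,b\geq0$ and the dimensions $h_i$ of $H_i$ and $\w h_j$ of
$\w H_j$ are positive and even, with the following properties.
\begin{enumerate}[(i)]
\item Every generator in $H$ lies in one of the summands.
\item The summands $H_i$, $\w H_j$ and $K$ contain exactly $2h_i+2$,
$2\w h_j+1$ and $2\dim K$ generators respectively.
\item Set $Y=\prod_iV^{h_i}$ and $\w Y=\prod_j\w V^{\w h_j}$. There is a
commutative diagram of smooth projective toric varieties
\[
\xymatrix{
X \ar[d] \ar@{-->}[r]^{\varphi} & X' \ar[d]\ar[dr] & \\
Z \ar@{-->}[r]^{\psi} & Z' \ar[r] & W }
\]
in which $Z$ and $W$ are Fano, and $\varphi$, $\psi$ are equivariant,
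birational, and isomorphisms in codimension 1. The solid arrows are
toric bundles, induced by projecting along the corresponding summands of
$H$. The fiber is $Y$ for $X\to Z$ and $X'\to Z'$, it is $\w Y$ for
$Z'\to W$, and it is $Y\times\w Y$ for $X'\to W$.
\end{enumerate}
\end{teo}

\begin{remark}
The proof identifies the generators in $H_i$, $\w H_j$, $K$ with those
of $V^{h_i}$, $\w V^{\w h_j}$, $(\pr^1)^{\dim K}$. Hence $r=\dim H+a$
and $\#(G\cap H)=2\dim H+2a+b$. The bundles $X\to Z$ and $X'\to W$ thus
give the first two assertions in the introduction.
\end{remark}

We begin with two lemmas. A \emph{circuit} is a minimal linearly
dependent set. We call $A\subseteq G$ \emph{admissible} if no two of its
elements are opposite and its non-symmetric elements form a face.

\begin{lemma}\label{circuits}
Let $A\subseteq G$ be admissible.
\begin{enumerate}[(a)]
\item The circuits in $A$ are pairwise disjoint. Each of them has an odd
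number of elements, and satisfies a relation with all coefficients
$\pm1$.
\item If $A$ is linearly independent, it is part of a basis of $N$.
\item Any facet $F$ containing the non-symmetric elements of $A$
contains a basis of the span of each circuit in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a facet $F$ as in (c). If $x\in A$ and $-x\in F$, replace $x$ by
$-x$; this affects none of the statements. Now every $x\in A\sm F$ is
symmetric with $u_F(x)=0$. Let $S(x)=\{f\in F\,|\,f^*(x)\neq0\}$.

Apply lemma \ref{exchange} to $x$ and to $-x$. It shows that $f^*(x)=\pm1$
for $f\in S(x)$; these numbers add up to $0$, so $\#S(x)$ is even. It
also shows that any $f\in S(x)$ determines $x$ up to sign, so the sets
$S(x)$ are pairwise disjoint.

The relations $x=\sum_f f^*(x)f$, for $x\in A\sm F$, span all linear
relations in $F\cup A$. Their supports $\{x\}\cup S(x)$ are disjoint, so
these supports are exactly the circuits in $F\cup A$. This proves (a)
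and (c). If $A$ is independent, then each $S(x)$ has an element outside
$A$. Replacing that element by $x$, for every $x\in A\sm F$, turns $F$
into a basis of $N$ containing $A$.
\end{proof}

\begin{lemma}\label{adjoin}
Let $v\in G$ be a sum of symmetric generators $x_1,\dotsc,x_m$, all
different from $v$. Let $u$ be a linear form with $u\leq1$ on $G$ and
$u(x_i)=0$ for all $i$. Then $T_u\cup\{v\}$ is a face.
\end{lemma}
\begin{proof}
We have $u(v)=0$, and $u$ is a convex combination of forms $u_F$ with
$F\supseteq T_u$. So some facet $F\supseteq T_u$ has $u_F(v)\geq0$. If
$v\in F$ we are done. Otherwise $u_F(v)=0$, so $f^*(v)<0$ for some
$f\in F$, and $(F\sm\{f\})\cup\{v\}$ is a facet by lemma \ref{exchange}.
It remains to see that $f\notin T_u$.

Choose $i$ with $f^*(x_i)<0$. Since $x_i\neq v$, the uniqueness in lemma
\ref{exchange} gives $u_F(x_i)\neq0$. So one of $\pm x_i$ is in $F$, and
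this forces $f=-x_i$. Hence $u(f)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Fix a basis $E$ of $H$ made of symmetric generators. By lemma
\ref{circuits}(b) it is a basis of the lattice $N\cap H$. Call
$v\in G\cap H$ \emph{extra} if $v\notin\pm E$. In that case $E\cup\{v\}$
is admissible and contains a unique circuit $C_v=\{v\}\cup E_v$, with
$E_v\subseteq E$. By lemma \ref{circuits}(a),
\begin{equation}\label{extra}
v=\sum_{e\in E_v}\pm e,\qquad \#E_v\ \text{ even.}
\end{equation}
Set $L_v=\spn E_v$.

\medskip

\noindent\emph{Step 1:} let $L$ be the sum of the spaces $L_v$, for $v$
in any set of extra generators, and let $\pi$ be the projection along
$L$. Then $\pi(P)$ is the polytope of a toric Fano variety $X_L$ with
lattice $\pi(N)$, and $\pi$ maps $G\sm L$ bijectively onto its
generators. Under this bijection, each facet of $\pi(P)$ lifts to a face
$T_u$ with $u|_L=0$.

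\begin{proof}[Proof of step 1]
We may assume $L\neq N_\Q$. A facet of $\pi(P)$ is the convex hull of
$\pi(T_u)$, for a form $u$ with $u\leq1$ on $G$ and $u|_L=0$. Let $E'$
be the union of the chosen sets $E_v$; it is a basis of $L$, disjoint
from $T_u$.

Suppose that $T_u\cup E'$ contains a circuit $C$. Since $T_u$ is
independent, $C$ meets one of the chosen $E_v$. The set
$T_u\cup E'\cup\{v\}$ is admissible by lemma \ref{adjoin}. Its circuits
$C$ and $C_v$ meet, and they are distinct because $v\notin C$. This
contradicts lemma \ref{circuits}(a).

So the admissible set $T_u\cup E'$ is independent. It spans $N_\Q$,
hence it is a basis of $N$ by lemma \ref{circuits}(b). Therefore $u$ is
integral and $\pi$ maps $T_u$ bijectively onto a basis of $\pi(N)$. This
shows that $\pi(P)$ defines a toric Fano variety.

Every vertex of $\pi(P)$ is in $\pi(G\sm L)$. Conversely, given
$w\in G\sm L$, choose the facet so that its cone contains $\pi(w)$. Then
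$u(w)>0$, so $w\in T_u$ and $\pi(w)$ is a vertex. A generator with the
same image also lies in $T_u$, so it equals $w$.
\end{proof}

Taking $L=L_v$ and applying lemma \ref{adjoin}, we obtain:
\begin{equation}\label{edge}
\text{if $v$ is extra and $w\in G\sm L_v$, then $\{v,w\}$ is a face.}
\end{equation}

\noindent\emph{Step 2:} if $v,w$ are extra and $w\neq\pm v$, then
$E_v\cap E_w=\emptyset$.

\begin{proof}[Proof of step 2]
If $E_v\neq E_w$, then $w\notin L_v$ or $v\notin L_w$, so $\{v,w\}$ is a
face by \eqref{edge}. If $E_v=E_w$, then $v+w$ is a non-zero element of
$2N$ by \eqref{extra}, so $\{v,w\}$ is a face by lemma \ref{sum}. In
both cases $E\cup\{v,w\}$ is admissible, and its circuits $C_v$ and
$C_w$ are disjoint.
\end{proof}

Let $H_1,\dotsc,H_a$ be the distinct spaces $L_v$ with $v$ symmetric,
and $\w H_1,\dotsc,\w H_b$ those with $v$ not symmetric. Let $K$ be
spanned by the elements of $E$ lying in no $E_v$. By step 2 these spaces
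come from a partition of $E$, so they split both $H$ and the lattice
$N\cap H$. Moreover $K$ contains no extra generator, and $L_v$ contains
only $v$ and, when $v$ is symmetric, $-v$. By \eqref{extra}, after
changing signs in $E$, the generators in $H_i$, $\w H_j$ and $K$ are
those of $V^{h_i}$, $\w V^{\w h_j}$ and $(\pr^1)^{\dim K}$. This proves
(i) and (ii).

From now on we set
\[ D=\bigoplus_iH_i,\qquad L=D\oplus\bigoplus_j\w H_j,\qquad
Z=X_D,\qquad W=X_L. \]
The varieties $Z$ and $W$ are Fano by step 1.

\medskip

\noindent\emph{Step 3:} $X$ is the toric bundle over $Z$ with fiber $Y$
and lifts $G\sm D$.

\begin{proof}[Proof of step 3]
Each $H_i$ is spanned by a circuit $C_v$ consisting of symmetric
generators. So by lemma \ref{circuits}(c), every facet of $P$ contains a
basis of $D$.

Let $T$ be the lift of a facet of the polytope of $Z$. It is a face with
$n-\dim D$ elements, none of them in $D$. Hence each facet containing
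$T$ has the form $\eta\cup T$, with $\eta$ a basis of $D$. Such an
$\eta$ is a facet of $\conv(G\cap D)$, the polytope of $Y$, since it is
cut out by $u_{\eta\cup T}$. The cones over these $\eta$ cover
$D\simeq N_\Q/\spn T$, so all facets of that polytope occur. Thus the
fan of $X$ contains the complete fan given by theorem \ref{bundle}, and
the two coincide.
\end{proof}

It remains to assemble the diagram. Using theorem \ref{bundle}, let $X'$
be the bundle over $W$ with fiber $Y\times\w Y$ and lifts $G\sm L$. Its
maximal cones are spanned by the sets $\eta\cup\w\eta\cup T$, where
$\eta$ and $\w\eta$ are facets for $Y$ and $\w Y$, and $T$ is a lifted
facet for $W$. In $N_\Q/D$, let $Z'$ be the bundle over $W$ with fiber
$\w Y$ whose lifts are the images of $G\sm L$. Its maximal cones are
spanned by the images of the sets $\w\eta\cup T$. So $X'$ is also the
bundle over $Z'$ with fiber $Y$ and lifts $G\sm D$.

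Both $X'$ and $Z'$ are smooth and projective. By construction $X'$ has
the same generators as $X$, and $Z'$ the same as $Z$, so the identity
maps of the lattices induce $\varphi$ and $\psi$. The diagram commutes
because the underlying lattice maps do.
\end{proof}

The last two assertions of the introduction follow from the same lemmas.

\begin{prop}[\cite{cas}, proposition 7]\label{large}
Set $Y_H=Y\times\w Y\times(\pr^1)^{\dim K}$. If $H=N_\Q$, then
$X\simeq Y_H$. If $H$ is a hyperplane, then $\mathcal{B}_X$ contains a
toric bundle over $\pr^1$ with fiber $Y_H$.
\end{prop}
\begin{proof}
The Fano variety $Y_H$ has lattice $N\cap H$ and generators $G\cap H$,
which settles the case $H=N_\Q$.

Let $H$ be a hyperplane, defined by a primitive integral form $\lambda$.
For $v\in G\sm H$, the set $E\cup\{v\}$ is a basis of $N$ by lemma
\ref{circuits}(b), so $\lambda(v)=\pm1$. Both values occur, as $0$ is
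interior to $P$. It suffices to show that each occurs only once: then
theorem \ref{bundle}, with these two generators as lifts, gives the
required bundle.

Call an element of $N\cap H$ \emph{even} or \emph{odd} according to the
sum of its coordinates in $E$. If two distinct generators $v,w\notin H$
form a face, then whichever of $v\pm w$ lies in $H$ is odd, by lemma
\ref{circuits}(a) applied to $E\cup\{v,w\}$.

Suppose, changing the sign of $\lambda$ if necessary, that there are
generators $v\neq v'$ and $w$ with $\lambda(v)=\lambda(v')=1$ and
$\lambda(w)=-1$. Since $\lambda(v+v')=2$, lemma \ref{sum} shows that
$\{v,v'\}$ is a face, so $v-v'$ is odd. Hence one of $v+w$ and $v'+w$ is
even, say $z=v+w$, and then $\{v,w\}$ is not a face. Also $z\neq0$,
because $v\notin H$ is not symmetric. So $z$ is a generator by lemma
\ref{sum}, and it is extra because it is even. By \eqref{level},
\emph{every facet containing $z$ contains exactly one of $v$ and $w$.}

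By \eqref{edge} some facet $F$ contains $z$ and $v'$. Let $f$ be the
element of $\{v,w\}$ in $F$. One of $f\pm v'$ lies in $H$, so $f^*$ does
not vanish on $H$, and $f^*(x)<0$ for some $x\in\pm E$. As $x\neq-f$,
neither $x$ nor $-x$ is in $F$, so $u_F(x)=0$. By lemma \ref{exchange},
$(F\sm\{f\})\cup\{x\}$ is a facet. It contains $z$ but neither $v$ nor
$w$, a contradiction.
\end{proof}

\begin{remark}
It is also observed in \cite{cas} that $\varphi$ is an isomorphism along
an invariant section of $X'\to W$. This can be recovered as follows.
Write $L=L_{v_1}\oplus\cdots\oplus L_{v_k}$, and let $T$ be a lifted
facet for $W$. For $i=1,\dotsc,k$ in turn, apply lemma \ref{adjoin} to
$v_i$ in the Fano variety obtained by projecting along
$\bigoplus_{j>i}L_{v_j}$, and extend the resulting face to a facet. This
shows that $T\cup\{v_1,\dotsc,v_k\}$ is a face of $P$. By lemma
\ref{circuits}(c), every facet containing it contains a basis of $L$. As
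in step 3, it follows that $\eta\cup T$ is a facet of $P$ for every
facet $\eta$ of $\conv(G\cap L)$ containing $v_1,\dotsc,v_k$. Since $T$
was arbitrary, any such $\eta$ defines the desired section.
\end{remark}

\end{document}
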